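\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Decay of plasmons on non-convex surfaces:\\ rims, necks and cloaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Away from a strictly convex surface, plasmons (single layer potentials of Neumann--Poincar\'e eigenfunctions) decay faster than every power of their index $j$. Ando, Kang, Miyanishi and Nakazawa, who proved this, asked what happens without convexity, and detected slowly decaying plasmons on a torus numerically. We determine the rate for each angular momentum on every nondegenerate surface of revolution. It is exactly $j^{-1/2}$ if the surface touches a plane along a circle, and $j^{-\infty}$ otherwise. On a round torus $j^{-1/2}$ is the optimal bound for the whole sequence. Cloaking by anomalous localized resonance fails there, although the dissipated power has a positive limit as the loss vanishes. On surfaces with a neck, the whole sequence is governed by small divisors. In one explicit family of non-convex quartic surfaces, the decay is rapid for almost every parameter and arbitrarily slow for a residual set of parameters. For a dense set of parameters, cloaking takes place along a sequence of losses. We also prove the bound $j^{-1/2}$, and an asymptotic law for the mean square, on an open class of surfaces without symmetry.
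\end{abstract}

\section{Introduction}

An eigenfunction of the Neumann--Poincar\'e (NP) operator generates a potential in the whole space, called a plasmon. Plasmons of high index are small away from the surface. How small they are decides how strongly an external source excites them, and hence whether the body can hide the source by anomalous localized resonance. This paper concerns their size when the body is not convex.

Let $\Omega\subset\R^3$ be a bounded domain with connected $C^\infty$ boundary $M$ and outward unit normal $\nu$. With $\Gamma(x)=1/(4\pi|x|)$, the single layer potential and the NP operator are
\[
\Scal[\varphi](x)=\int_M\Gamma(x-y)\varphi(y)\,dS_y,\qquad
\Kcal^*[\varphi](x)=\int_M\frac{(x-y)\cdot\nu_x}{4\pi|x-y|^3}\,\varphi(y)\,dS_y .
\]
The operator $\Kcal^*$ is compact and self-adjoint on $H^{-1/2}(M)$ for the inner product $\la\varphi,\Scal[\psi]\ra$ \cite{KPS}. List its nonzero eigenvalues $\lambda_1,\lambda_2,\dots$ by decreasing modulus, with orthonormal eigenfunctions $\varphi_j$. The plasmons are $u_j=\Scal[\varphi_j]$. By Miyanishi's Weyl law \cite{Mi},
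\begin{equation}\label{weyl}
|\lambda_j|\sim C_Mj^{-1/2},\qquad C_M>0 .
\end{equation}

Throughout, $K$ denotes a compact subset of $\R^3\setminus M$ with non-empty interior. Ando, Kang, Miyanishi and Nakazawa \cite{AKMN} showed that $\|u_j\|_{L^2(K)}$ is always $o(1)$, and is $o(j^{-1/2})$ almost surely, that is, along indices of density one. For strictly convex domains (positive Gaussian curvature) they obtained $O(j^{-\infty})$, and deduced that cloaking by anomalous localized resonance (CALR) does not occur; see also \cite{KLO,N2}. On a torus they observed numerically that some axially symmetric plasmons are exceptionally large. They asked for a rigorous explanation, for the decay rate on non-convex surfaces, and whether tori cloak. Fukushima and Kang \cite{FK} later found the asymptotics of the axially symmetric eigenvalues, but did not estimate the plasmons.

We begin with surfaces of revolution. Let $\phi$ be the angle of rotation, and choose the eigenfunctions so that $\p_\phi\varphi_j=im_j\varphi_j$ with $m_j\in\mathbb Z$. We call the surface \emph{nondegenerate} if its Gaussian curvature $\kappa$ satisfies $d\kappa\ne0$ wherever $\kappa=0$. A \emph{rim} is a parallel circle along which the tangent plane is perpendicular to the axis. A \emph{neck} is a component of $\{\kappa<0\}$ whose boundary contains no rim. A round torus has two rims and no neck, whereas a peanut has one neck and no rim.

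\begin{theorem}\label{thm:rev}
Let $M$ be a nondegenerate surface of revolution.
\begin{itemize}
\item[(i)] Fix $m\in\mathbb Z$. If $M$ has a rim, there are $c_m,C_m>0$ such that
\begin{equation}\label{twosided}
c_mj^{-1/2}\le\|u_j\|_{L^2(K)}\le C_mj^{-1/2}
\end{equation}
for each of the infinitely many $j$ with $m_j=m$. If $M$ has no rim, then $\|u_j\|_{L^2(K)}=O(j^{-\infty})$ along these $j$.
\item[(ii)] If $M$ has no neck, there are $c,C>0$ such that
\begin{equation}\label{uniform}
\|u_j\|_{L^2(K)}\le Ce^{-c|m_j|}j^{-1/2}\quad\text{for all }j .
\end{equation}
\item[(iii)] Whether or not $M$ has necks, \eqref{uniform} holds on the parallel surface $\{x+t\nu_x:x\in M\}$ for almost every small $t$. If $M$ has no rim, the whole sequence is $O(j^{-\infty})$ on almost every such surface.
\end{itemize}
\end{theorem}

Thus on a round torus $j^{1/2}\|u_j\|_{L^2(K)}$ tends to zero along a subsequence if and only if $|m_j|\to\infty$ along it. This proves the existence of the slow subsequence predicted in \cite{AKMN}. It also shows that ``almost surely'' cannot be removed from the general theorem of that paper.

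When there is a neck, an exceptional set of parameters cannot in general be avoided. Consider
\begin{equation}\label{quartic}
\Omega_t=\{x\in\R^3:\ x_1^2+x_2^2<(1-x_3^2)(1+tx_3^2)\},\qquad 0\le t\le2 .
\end{equation}
This domain is a ball for $t=0$, is strictly convex for $t<1$, and has a neck for $t>1$.

\begin{theorem}\label{thm:neck}
The plasmons of $\Omega_t$ have the following properties.
\begin{itemize}
\item[(i)] For almost every $t\in(1,2)$, $\|u_j\|_{L^2(K)}=O(j^{-\infty})$.
\item[(ii)] Given any positive sequence $\epsilon_j\to0$, there is a residual set of $t\in(1,2)$ such that $\limsup_j\|u_j\|_{L^2(K)}/\epsilon_j=\infty$ for every $K$ outside $\overline{\Omega_t}$.
\end{itemize}
\end{theorem}

So convexity is not necessary for rapid decay, and the general bound $o(1)$ is optimal even among algebraic surfaces.

The two geometries give opposite answers to the question of cloaking. On every round torus the dissipated power has a finite limit as the loss tends to zero, so CALR fails; the limit is nevertheless positive for almost every position of the source (Theorem \ref{thm:torus}). In contrast, for a dense set of $t\in(1,2)$ the homogeneous solid $\Omega_t$ exhibits weak CALR: the power blows up along a sequence of losses, while the far field stays bounded (Theorem \ref{thm:cloak}). In this family, cloaking appears as soon as convexity is lost.

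The behaviour found on the torus does not depend on symmetry. Let $\mathrm{II}$ be the second fundamental form, taken positive on spheres, and let $\xi^\perp$ be the covector $\xi$ turned by a right angle. Put
\begin{equation}\label{symbol}
p(x,\xi)=\frac{\mathrm{II}_x(\xi^\perp,\xi^\perp)}{2|\xi|^2},\qquad
\Sigma=\{p=0\}\subset T^*M\setminus0 .
\end{equation}
Let $H_p$ be the Hamilton field of $p$. The flow of $|\xi|H_p$ is complete and commutes with dilations in $\xi$. Its orbits in $\Sigma$ follow the asymptotic curves of $M$. We call $M$ (or $p$) \emph{non-trapping} if $|\xi|$ is unbounded on each of these orbits.

\begin{theorem}\label{thm:general}
If $M$ is non-trapping, then $\|u_j\|_{L^2(K)}\le Cj^{-1/2}$ for all $j$, and the finite limit
\begin{equation}\label{tail}
\lim_{N\to\infty}N^{1/2}\sum_{j\ge N}|u_j(z)|^2
\end{equation}
exists for every $z\notin M$. Unless $\Omega$ is strictly convex, this limit is positive for almost every $z$.
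\end{theorem}

The non-trapping condition is open in the $C^3$ topology, by Lemma \ref{lem:escape}. It holds for nondegenerate surfaces of revolution without necks. By \cite[Section 6]{CdV}, it also holds whenever $dp\neq0$ on $\Sigma$ and the flow induced on $\Sigma/\R_+$ is Morse--Smale.

The proofs use an operator of order zero with symbol $p$. Escape functions for such operators were developed for internal waves in \cite{CS,DZ,CdV}, and small viscosity is studied in \cite{GZ,FW}. We borrow this method, together with radial estimates in the spirit of \cite{Me} and a norm of Agmon--H\"ormander type \cite{AH}. To bound individual plasmons we need an endpoint estimate for a first order perturbation with a real coefficient, which provides no damping. The small divisors on a neck are reminiscent of those in \cite{GW}, and of Cohn-Vossen's non-rigid surfaces of revolution \cite{CV}.

Section \ref{sec:general} establishes the basic estimates and Theorem \ref{thm:general}. Section \ref{sec:rev} contains the proof of Theorem \ref{thm:rev} and the non-occurrence of CALR on tori. Section \ref{sec:neck} treats the domains $\Omega_t$. A brief discussion closes the paper.

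\section{Non-trapping surfaces--Proof of Theorem \ref{thm:general}}\label{sec:general}

We write $\Psi^s$ for the pseudodifferential operators on $M$ with symbols in $S^s=S^s_{1,0}$, and $A\equiv B$ if $A-B$ is smoothing. Symbols are cut off near $\xi=0$, and $\Op$ is a quantization taking real symbols to symmetric operators.

Let $S$ be the trace of $\Scal$ on $M$. Both $S$ and $\Kcal^*$ are classical operators of order $-1$, with principal symbols $1/(2|\xi|)$ and $p/(2|\xi|)$ \cite{Mi,MR}. Set
\[
\Lambda=S^{-1},\qquad P=\Kcal^*\Lambda,\qquad \|v\|_s=\|\Lambda^sv\|_{L^2(M)} .
\]
The operator $P\in\Psi^0$ has principal symbol $p$, and is self-adjoint on $L^2$ by Plemelj's identity. The smooth functions $v_j=S\varphi_j$ satisfy
\begin{equation}\label{eig}
Pv_j=\lambda_j\Lambda v_j,\qquad\|v_j\|_{1/2}=1 .
\end{equation}
They form an orthonormal basis of the orthogonal complement in $H^{1/2}$ of $\Ncal=\{v\in H^{1/2}:Pv=0\}$.

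For a distribution $v$ on $M$, the function $Uv=\Scal[\Lambda v]$ is harmonic off $M$ and has boundary value $v$ from both sides. Hence it cannot vanish on an open set unless $v=0$. We have $u_j=Uv_j$ and
\begin{equation}\label{ext}
\sup_K|Uv|\le C_s\|v\|_s\qquad(s\in\R).
\end{equation}

We shall use the mollifiers $J_\epsilon=(1+\epsilon\Lambda)^{-2}$. For $A\in\Psi^0$, the commutator $[A,J_\epsilon]$ is bounded in $\Psi^{-1}$ and tends to zero in $\Psi^s$ for $s>-1$. In particular it tends to zero strongly from $H^r$ to $H^{r+1}$.

\subsection{Commutator estimates}

In this subsection $P$ may be any self-adjoint classical operator of order zero with non-trapping principal symbol $p$. The first lemma uses an averaging device familiar from Lyapunov functions \cite{L}.

\begin{lemma}\label{lem:escape}
The non-trapping condition is equivalent to the existence of a smooth real function $k$ on $T^*M\setminus0$, homogeneous of degree one, with $H_pk>0$ on $\Sigma$.
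\end{lemma}

\begin{proof}
Let $r_t$ be the value of $|\xi|$ after time $t$ along the flow. If $p$ is non-trapping, compactness gives $T_0$ such that $\max_{|t|\le T_0}r_t\ge2r_0$ on $\Sigma$. For $T=nT_0$ we get $\max_{|t|\le T}r_t\ge2^nr_0$. Since $|\p_tr_t|\le Cr_t$, it follows that $\int_{-T}^Tr_t\,dt\ge c2^nr_0$. The function $k=\int_0^T(1-t/T)(r_t-r_{-t})\,dt$ satisfies
\[
|\xi|H_pk=\frac1T\int_{-T}^Tr_t\,dt-2r_0,
\]
which is positive on $\Sigma$ for large $n$. Conversely, if $k$ exists, its derivative along an orbit in $\Sigma$ is positive and at least $c|k|$. So $k$, and with it $|\xi|$, is unbounded on the orbit.
\end{proof}

After multiplying $k$ by a constant, we have $H_pk\ge1+2\big|H_p|\xi|\big|$ on $\{|p|\le p_0\}$ for some $p_0>0$. Put $\theta=k/|\xi|$ and $k_\pm=2|\xi|\pm k$. On $\{|p|\le p_0\}$,
\[
\pm H_pk_\pm\ge1,\qquad\text{and}\qquad|\xi|H_p\theta\ge1\ \text{ if }|\theta|\le2 .
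\]
Take smooth $\psi,\chi:\R\to[0,1]$ as follows. The function $\psi$ is supported in $(-p_0,p_0)$ and equals $1$ near $0$. The function $\chi$ is nondecreasing, is supported in $(-1,\infty)$, and equals $1$ on $[2,\infty)$. Let
\[
\chi_\pm=\psi(p)\chi(\pm\theta),\qquad X_\pm=\Op(\chi_\pm).
\]
Then $\pm H_p\chi_\pm\ge0$, and $k_\pm$ is comparable to $|\xi|$ on the support of $\chi_\pm$. For $\ell\ge1$ and $0<h\le1$ define
\[
b^\pm_{h,\ell}=\chi_\pm\Big(\frac{k_\pm}{1+hk_\pm}\Big)^\ell,\qquad
B^\pm_{h,\ell}=\Op(b^\pm_{h,\ell}),\qquad
w_{h,\ell}(t)=\frac{t^{(\ell-1)/2}}{(1+ht)^{(\ell+1)/2}} .
\]
We have $\pm H_pb^\pm_{h,\ell}\ge c\chi_\pm^2w_{h,\ell}(2|\xi|)^2$. For $0\le\alpha\le1$, the family $h^\alpha b^\pm_{h,\ell}$ is bounded in $S^{\ell-\alpha}$. Likewise $h^{\alpha/2}w_{h,\ell}(\Lambda)$ is bounded in $\Psi^{(\ell-\alpha-1)/2}$, with principal symbol $h^{\alpha/2}w_{h,\ell}(2|\xi|)$ \cite[Chapter XII]{T}. The sharp G\aa rding inequality therefore gives, uniformly in $h$,
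\begin{equation}\label{garding}
c\|w_{h,\ell}(\Lambda)X_\pm v\|_0^2\le\pm\la i[P,B^\pm_{h,\ell}]v,v\ra+Ch^{-\alpha}\|v\|^2_{(\ell-\alpha)/2-1}.
\end{equation}
Since $B^\pm_{h,\ell}\in\Psi^0$ for fixed $h$, this holds for all $v\in H^{-1/2}$ for which the last norm is finite.

\begin{lemma}\label{lem:reg}
Let $|c|\le1$, and let $O$ be one of the cones $\{\pm\theta>c\}$. If $v\in H^{-1/2}$ and $\WF(Pv)\cap O=\emptyset$, then $\WF(v)\cap O=\emptyset$. In particular, $v$ is smooth if $v\in H^{-1/2}$ and $Pv$ is smooth.
\end{lemma}

\begin{proof}
Assume that $v$ is microlocally $H^s$ in $O$, with $s\ge-1/2$. We show that it is $H^{s+1/2}$ there. By ellipticity, only points of $O\cap\Sigma$ need attention. Given such a point, choose $\chi$ so that $\chi_\pm$ is positive at it and is supported in $O$. After applying a microlocal cutoff, we may assume that $v\in H^s$ and that $Pv$ is smooth near the support of $\chi_\pm$.

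Take $\ell=2s+2$ and $B=B^\pm_{h,\ell}$. Then $BPv$ is bounded in $C^\infty$, uniformly in $h$. Moreover $\la i[P,B]v,v\ra=2\Im\la BPv,v\ra$, because this identity holds for $J_\epsilon v$ and $BPJ_\epsilon v\to BPv$ in $H^{1/2}$. Letting $h\to0$ in \eqref{garding} with $\alpha=0$, we obtain $X_\pm v\in H^{s+1/2}$. The last assertion follows by taking $c=-1$ and both signs.
\end{proof}

From now on we fix $\chi$ with $\chi=1$ on $[0,\infty)$. Since $\chi_+^2+\chi_-^2+p^2>0$, there are $A_\pm,A_0\in\Psi^0$ with
\begin{equation}\label{partition}
I\equiv A_+X_++A_-X_-+A_0P .
\end{equation}
Define
\[
N_h(v)=h\|(1+h\Lambda)^{-1}v\|_0^2,\qquad\|v\|_*^2=\sup_{0<h\le1}N_h(v).
\]
The spectral theorem for $\Lambda$ gives
\begin{equation}\label{star}
c_s\|v\|_s\le\|v\|_*\le\|v\|_{-1/2}\quad(s<-1/2),\qquad
\|v\|_0^2\le C\|v\|_*\|v\|_{1/2}.
\end{equation}
For the last inequality, optimize $\|v\|_0^2\le4h^{-1}N_h(v)+h\|v\|_{1/2}^2$ in $h$. Summation over dyadic $h$ also shows that
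\begin{equation}\label{gain}
N_h(v)=O(h^{1/2})\quad\Longrightarrow\quad v\in H^{-1/3}.
\end{equation}
Finally, $N_h(Av)\le CN_h(v)$ for $A\in\Psi^0$, because $(1+h\Lambda)^{-1}A(1+h\Lambda)$ is uniformly bounded on $L^2$.

\begin{lemma}\label{lem:est}
Let $\zeta\in\mathbb C$, $v\in H^1$ and $(P-\zeta\Lambda)v=g\in H^2$. Put
\[
Y=\|g\|_2^2+\|v\|_{-3/4}^2,\qquad D=(|\Im\zeta|+|\zeta|^2)\|v\|_{1/2}^2 .
\]
Then, with $C$ independent of $h$ and $\zeta$,
\begin{align}
N_h(X_\pm v)&\le C\big(h^{1/2}Y+|\zeta|\|v\|_{1/2}\|v\|_*+\max(\pm\Im\zeta,0)\|v\|_{1/2}^2\big),\label{half}\\
N_h(v)&\le C\big(h^{1/2}Y+D^{1/2}\|v\|_*+D\big).\label{full}
\end{align}
If instead $(P-\zeta\Lambda)v=g+g_1$, the same bounds hold with the additional term $C\|g_1\|_{-1/2}(\|v\|_{1/2}+\|g_1\|_{-1/2})$.
\end{lemma}

\begin{proof}
Put $B=hB^\pm_{h,1}$. This family is $O(1)$ in $\Psi^0$ and $O(h^{1/2})$ in $\Psi^{1/2}$. By \eqref{garding} with $\ell=1$ and $\alpha=1/2$,
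\[
cN_h(X_\pm v)\le\pm2\Im\la g+g_1+\zeta\Lambda v,Bv\ra+Ch^{1/2}\|v\|_{-3/4}^2 .
\]
Here $|\la g,Bv\ra|\le Ch^{1/2}Y$ and $|\la g_1,Bv\ra|\le C\|g_1\|_{-1/2}\|v\|_{1/2}$. Since $B\Lambda$ has a nonnegative principal symbol,
\[
|\Im\la\Lambda v,Bv\ra|\le C\|v\|_0^2,\qquad
-C\|v\|_0^2\le\Re\la\Lambda v,Bv\ra\le C\|v\|_{1/2}^2 .
\]
With \eqref{star}, this proves \eqref{half}. To obtain \eqref{full}, use \eqref{partition} and the bound
$N_h(Pv)\le C(h\|g\|_0^2+\|g_1\|_{-1/2}^2+|\zeta|^2\|v\|_{1/2}^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

We return to $P=\Kcal^*\Lambda$. For non-real $\zeta$ put
\[
R(\zeta)g=\sum_j\frac{\la g,v_j\ra}{\lambda_j-\zeta}\,v_j .
\]

\begin{proposition}\label{prop:limit}
Let $M$ be non-trapping.
\begin{itemize}
\item[(a)] We have $\|v_j\|_*\le C|\lambda_j|$ for all $j$.
\item[(b)] For $g\in H^2$, $R(\zeta)g$ has a limit $R_\pm g$ in $H^{-1}$ as $\zeta\to0$ non-tangentially in $\{\pm\Im\zeta>0\}$.
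\item[(c)] The form $\rho(g)=\pm\pi^{-1}\Im\la R_\pm g,g\ra$ is nonnegative and continuous on $H^2$. If $\Sigma\ne\emptyset$, there is a distribution $w_0\neq0$ such that $\rho(g)\ge|\la g,w_0\ra|^2$ for all $g$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{lem:reg}, $\Ncal\subset C^\infty$. So $\Ncal$ is closed in both $H^{1/2}$ and $H^1$, and is finite dimensional by Rellich's theorem. We claim that in the situation of \eqref{full},
\begin{equation}\label{apriori}
\|v\|_*^2\le C(\|g\|_2^2+D)\qquad\text{if }\la v,\Lambda n\ra=0\text{ for all }n\in\Ncal .
\end{equation}
Otherwise there is a sequence with $\|v\|_*=1$, $\|g\|_2\to0$ and $D\to0$. By \eqref{star} a subsequence converges in $H^{-3/4}$, and by \eqref{full} its limit $v_\infty$ is nonzero and satisfies $N_h(v_\infty)\le Ch^{1/2}$. Also $Pv_\infty=0$, since $\|\zeta\Lambda v\|_{-1/2}^2\le D$. Now \eqref{gain} and Lemma \ref{lem:reg} give $v_\infty\in\Ncal$. The orthogonality condition then forces $v_\infty=0$, a contradiction. Part (a) is \eqref{apriori} with $v=v_j$ and $\zeta=\lambda_j$.

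(b) Let $\Pi$ be the projection of $H^2$ along $\Lambda\Ncal$ onto the annihilator of $\Ncal$. The function $v=R(\zeta)g$ solves $(P-\zeta\Lambda)v=\Pi g$, annihilates $\Lambda\Ncal$, and satisfies
\begin{equation}\label{energy}
\Im\la v,g\ra=\Im\zeta\,\|v\|_{1/2}^2 .
\end{equation}
For small $\zeta$ in a non-tangential sector this gives $D\le C\|v\|_*\|g\|_2$. By \eqref{apriori},
\begin{equation}\label{bounded}
\|v\|_*^2+D\le C\|g\|_2^2 .
\end{equation}
In particular the family is precompact in $H^{-2/3}$, and $|\zeta|\|v\|_{1/2}\to0$.

Let $f$ be a limit point of $R(\zeta)g$ from the upper half-plane. For $g'\in H^2$, let $f'$ be a limit point of $R(\zeta)g'$ from the lower half-plane. Then $Pf=\Pi g$ and $Pf'=\Pi g'$. By \eqref{half} and \eqref{gain}, both $X_-f$ and $X_+f'$ lie in $H^{-1/3}$. By \eqref{partition}, $f=A_+X_+f+f_1$ with $f_1\in H^{-1/3}$. Writing $Z_\epsilon=[J_\epsilon,P]$, we have
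\[
\la Z_\epsilon f,f'\ra=\la Z_\epsilon f_1,f'\ra+\la Z_\epsilon A_+f,X_+f'\ra+\la[Z_\epsilon A_+,X_+]f,f'\ra .
\]
The first two terms tend to zero because $1/3+2/3=1$. The third does so because its commutator tends to zero in $\Psi^{-4/3}$. Hence $\la Pf,f'\ra=\la f,Pf'\ra$, that is,
\[
\la g,f'\ra=\la f,g'\ra .
\]
Since $g$ and $g'$ are arbitrary, the limit points from each half-plane are unique.

(c) The two signs give the same form, since $R(\bar\zeta)=R(\zeta)^*$. It is nonnegative and continuous by \eqref{energy} and \eqref{bounded}. By the Cauchy--Schwarz inequality, it remains to show that $\rho$ is not identically zero when $\Sigma\ne\emptyset$.

First, $k$ vanishes somewhere on $\Sigma$. If not, shrink $\psi$ so that $k\neq0$ on the support of $\psi(p)$. By homogeneity, the image of the positive measure $\psi(p)H_pk\,dx\,d\xi$ under $k$ equals $c|t|\,dt$, with $c>0$, on one of the two half-lines. For a nonnegative bump function $G$ on that half-line, Liouville's theorem gives the contradiction
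\[
0=\int H_p\big(\psi(p)G(k)\big)\,dx\,d\xi=c\int G'(t)|t|\,dt\ne0 .
\]

There is therefore a bicharacteristic segment in $\Sigma$ along which $\theta$ increases strictly from $0$ to some $\theta_1\in(0,1)$. It projects injectively to the cosphere bundle. For such a segment, \cite[Theorem 26.1.5]{H} provides $w\in H^2$ such that $\WF(w)$ is the cone over the segment and $\WF(Pw)$ is the cone over its endpoints. Split $Pw=g_0+g_1$ in $H^2$, with $\WF(g_0)\subset\{\theta=0\}$ and $\WF(g_1)\subset\{\theta=\theta_1\}$.

Suppose that $\rho(g_0)=0$. Then $D\to0$ for $R(\zeta)g_0$ by \eqref{energy}, so $f=R_+g_0$ lies in $H^{-1/3}$ by \eqref{full} and \eqref{gain}. Both $Pf-g_0$ and $P(w-f)-g_1$ are smooth. Lemma \ref{lem:reg} gives $\WF(f)\subset\{\theta=0\}$ and $\WF(w-f)\subset\{\theta=\theta_1\}$. This is impossible, as $\WF(w)$ contains the whole segment.
\end{proof}

\noindent{\sl Proof of Theorem \ref{thm:general}.}
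The upper bound follows from (a), \eqref{ext} and \eqref{weyl}. For $g=\Lambda[\Gamma(\cdot-z)|_M]$ we have $|\la g,v\ra|=|Uv(z)|$ for every $v$. Consider the measures
\[
\epsilon^{-1}\sum_j|u_j(z)|^2\delta_{\lambda_j/\epsilon}.
\]
Their Poisson integrals at a point $\zeta$ of the upper half-plane equal $\pi^{-1}\Im\la R(\epsilon\zeta)g,g\ra$, and tend to $\rho(g)$ as $\epsilon\to0$. By uniqueness in the Herglotz representation, the measures converge vaguely to $\rho(g)$ times Lebesgue measure. Thus
\[
\sum_{|\lambda_j|\le\epsilon}|u_j(z)|^2=(2\rho(g)+o(1))\epsilon .
\]
By \eqref{weyl}, the limit \eqref{tail} equals $2C_M\rho(g)$. If $\Omega$ is not strictly convex, then $\Sigma\neq\emptyset$, and $\rho(g)\ge|Uw_0(z)|^2>0$ for almost every $z$. \qed

\section{Surfaces of revolution}\label{sec:rev}

Let $\tau$ be arc length on a meridian, $r$ the distance to the axis, and $\xi=\sigma\,d\tau+\mu\,d\phi$. If $\kappa_1$ and $\kappa_2$ are the principal curvatures along meridians and parallels, then
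\begin{equation}\label{prev}
p=\frac{\kappa_2\sigma^2+\kappa_1\mu^2/r^2}{2|\xi|^2}.
\end{equation}
On a nondegenerate surface the zeros of $\kappa_1$ and $\kappa_2$ are simple and distinct, and avoid the poles. The zeros of $\kappa_2$ are the rims. If there is no rim, then $\kappa_2>0$ everywhere.

We say that $v$ has \emph{mode} $m$ if $\p_\phi v=imv$. Then $|m|\|v\|_{s-1}\le C_s\|v\|_s$, and
\begin{equation}\label{expo}
\sup_K|Uv|\le C_se^{-c|m|}\|v\|_s .
\end{equation}
Indeed, we may assume that $K$ is rotation invariant. By \eqref{ext}, $Uv$ extends holomorphically to a fixed complex neighbourhood of $K$, with bound $C_s\|v\|_s$. Rotation by an angle $\beta$ multiplies it by $e^{im\beta}$, and we take $\beta=\pm ic$.

\subsection{Eigenvalues crossing zero}

Let $P$ be a self-adjoint classical operator of order zero which commutes with rotations. Write $P^{(m)}$ for its restriction to mode $m$, and $d_m$ for the distance from $0$ to the $L^2$ spectrum of $P^{(m)}$.

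Suppose that $p\ne0$ on $\{\mu=0\}$. Then $I\equiv A_0P+A_1\p_\phi$ with $A_0\in\Psi^0$ and $A_1\in\Psi^{-1}$. So in mode $m$,
\begin{equation}\label{ell}
\|v\|_s\le C_s\big(\|Pv\|_s+\la m\ra\|v\|_{s-1}\big),\qquad\la m\ra=1+|m|,
\end{equation}
and $P^{(m)}$ is Fredholm on each $H^s$, with smooth kernel. If $d_m>0$, iteration and duality give
\begin{equation}\label{inverse}
\|(P^{(m)})^{-1}\|_{H^s\to H^s}\le C_s\la m\ra^{|s|}/d_m\qquad(s\in\mathbb Z).
\end{equation}

When the surface depends on a parameter, we transport the operators to a fixed surface and conjugate by the square root of the ratio of area elements. This keeps them self-adjoint.

\begin{lemma}\label{lem:cross}
Let $P_t$ be a smooth family of such operators, with $t$ in a compact interval. Assume that $p_t>0$ on $\{\mu=0\}$, and that $\p_tp_t$ has one strict sign on $\{p_t=0\}$. Then there are $c,C,m_0>0$ with the following properties for $|m|\ge m_0$. The spectrum of $P_t^{(m)}$ below $c$ consists of at most $Cm^2$ eigenvalues. Those in $(-c,c)$ move in a fixed direction, at a speed between $c$ and $C$.

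Consequently, for $\epsilon<c$ the set $\{t:d_m(t)<\epsilon\}$ is a union of at most $Cm^2$ intervals of length at most $C\epsilon$. For almost every $t$,
\begin{equation}\label{dioph}
d_m(t)\ge|m|^{-4}\quad\text{for all large }|m| .
\end{equation}
\end{lemma}

\begin{proof}
We have $p_t+C\mu^2/|\xi|^2\ge3c$ for suitable constants. In mode $m$, G\aa rding's inequality gives
\begin{equation}\label{coercive}
\la P_tv,v\ra\ge2c\|v\|_0^2-C\la m\ra^2\|v\|_{-1}^2 .
\end{equation}
Hence $\|v\|_0\le C\la m\ra\|v\|_{-1}$ on the spectral subspace below $c$. Weyl's law for $\Lambda$ bounds the dimension of this subspace by $C\la m\ra^2$.

Next, $\pm\p_tp_t+Cp_t^2>0$ for one choice of sign. Therefore
\[
\pm\la(\p_tP_t)v,v\ra\ge c'\|v\|_0^2-C\|P_tv\|_0^2-Cm^{-2}\|v\|_0^2 .
\]
For large $|m|$, this is at least $c'/2$ on unit eigenvectors with small eigenvalue. First order perturbation theory, applied to the ordered eigenvalues, gives the assertion on speeds after decreasing $c$. Each ordered eigenvalue thus lies in $(-\epsilon,\epsilon)$ on at most one interval of $t$. Finally \eqref{dioph} follows from the Borel--Cantelli lemma.
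\end{proof}

The parallel surfaces of a nondegenerate $M$ have the required monotonicity. If they are identified with $M$ along the normals, $p_t$ is a positive multiple of
\[
\kappa_2(1+t\kappa_2)\sigma^2+\kappa_1(1+t\kappa_1)\mu^2/r^2 .
\]
So at $t=0$ we have $\p_tp_t\ge0$ on $\Sigma$, with equality only where $\kappa_1=\sigma=0$ or $\kappa_2=\mu=0$. The second case does not occur over a closed neck. Compose the identification with the flow of $\epsilon\nabla\kappa_1$ at time $t$. This changes $\p_tp_t$ by $O(\epsilon)$, and by exactly $\epsilon(\kappa_1')^2/2>0$ where $\kappa_1=\sigma=0$. For a small fixed $\epsilon$ and all small $t$, we obtain
\begin{equation}\label{mono}
\p_tp_t>0\quad\text{on the part of }\{p_t=0\}\text{ over the closed necks}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:rev}}

We have $d\mu\neq0$ on $\{\mu=0\}\subset T^*M\setminus0$. So a classical operator of order $s$ whose principal symbol vanishes there has the form $A_1\p_\phi+A_2$ with $A_1,A_2\in\Psi^{s-1}$. On a fixed mode it acts with order $s-1$. In particular $P^{(m)}-\kappa_2/2$ is compact. Hence $P^{(m)}$ has infinite rank, and $m_j=m$ for infinitely many $j$.

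\medskip\noindent{\sl Step 1: surfaces without rims.}
Here \eqref{ell} applies to $P$ itself. Since $v_j$ annihilates $\Lambda\Ncal$, the Fredholm property gives
\[
\|v_j\|_s\le C_{s,m_j}\|Pv_j\|_s=C_{s,m_j}|\lambda_j|\,\|v_j\|_{s+1}.
\]
Iterating, we find $\|v_j\|_{-N}\le C'_{N,m_j}|\lambda_j|^N$, which proves rapid decay in each mode. If \eqref{dioph} holds, then $C'_{N,m}$ grows polynomially in $m$ by \eqref{inverse}. In that case \eqref{expo} gives rapid decay of the whole sequence. By \eqref{mono} and Lemma \ref{lem:cross}, this happens on almost every nearby parallel surface.

\medskip\noindent{\sl Step 2: only necks trap.}
The momentum $\mu$ is conserved by the flow. An orbit in $\Sigma$ with $\mu=0$ lies over a rim and satisfies $\dot\sigma=-\kappa_2'|\sigma|/2$, so $|\xi|$ is unbounded on it. If $\mu\ne0$, the point $(\tau,\sigma)$ moves on the curve
\[
\sigma^2=-\frac{\kappa_1\mu^2}{\kappa_2r^2}.
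\]
This curve carries no equilibrium, because the zeros of $\kappa_1$ are simple. Over a component of $\{\kappa<0\}$ which ends at a rim, each branch of the curve is a properly embedded line. So $|\sigma|$ is again unbounded.

We now separate the necks from the rest of $M$. Enclose the closed necks in disjoint bands, on the remainder of which $\kappa>0$. Let $e_i=\pm1$ be the sign of $\kappa_2$ on the $i$th band. Choose rotation invariant cutoffs $y_i,\tilde y_i$ in this band, with values in $[0,1]$, such that $y_i=1$ near the closed neck and $\tilde y_i=1$ near the support of $y_i$. Put $y=\sum y_i$ and
\[
P_i=\tilde y_iP\tilde y_i+e_i(1-\tilde y_i^2),\qquad\widetilde P=P+q .
\]
Here $q$ is a smooth function supported in $\{y=1\}$, such that $e_iq\ge0$ on the $i$th band and $e_iq$ is large on the $i$th closed neck. The symbol of $\widetilde P$ is non-trapping. The symbol of $e_iP_i$ is positive on $\{\mu=0\}$, and vanishes only over the $i$th closed neck. By \eqref{mono} and Lemma \ref{lem:cross}, all the $P_i$ satisfy \eqref{dioph} on almost every nearby parallel surface.

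\medskip\noindent{\sl Step 3: upper bounds.}
We prove that
\begin{equation}\label{upper}
\|v_j\|_{-L}\le C|\lambda_j|
\end{equation}
in two cases:
\begin{itemize}
\item[(a)] $L=3/4$, and $j$ ranges over the indices of one fixed mode;
\item[(b)] $L=6$, $j$ is arbitrary, and every $P_i$ satisfies \eqref{dioph}.
\end{itemize}
Case (b) includes surfaces without necks. In view of \eqref{expo} and \eqref{weyl}, this gives all the remaining upper bounds.

For distributions $w$, of the given mode in case (a), we have
\begin{equation}\label{hypo}
\|w\|_{-L}\le C\big(\|P_iw\|_{-1/2}+\|w\|_{-L-1}\big),
\end{equation}
and $w$ is smooth if $P_iw$ is. In case (a) this follows from \eqref{ell}. In case (b) we sum over modes, using \eqref{ell} for bounded $|m|$ and \eqref{inverse} for large $|m|$. For instance, in a large mode
$\|w\|_{-6}\le C|m|^{-5}\|w\|_{-1}\le C\|P_iw\|_{-1}$.

The commutators $[P,y_i]$ and $[\Lambda,y_i]$ are microsupported where $P$ is elliptic. An operator with such microsupport equals $AP$ modulo smoothing operators, where $A$ has the same order and microsupport. Thus $P_iy_i\equiv Py_i\equiv A_iP$ with $A_i\in\Psi^0$. By \eqref{eig} and \eqref{hypo},
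\begin{equation}\label{neckpart}
\|y_iv_j\|_{-L}\le C(|\lambda_j|+\|v_j\|_{-L-1}).
\end{equation}
Put $v_j'=(1-y)v_j$. We use the same factorization together with \eqref{eig}, twice for $[P,y]$ and once for $[\Lambda,y]$. This gives
\[
(\widetilde P-\lambda_j\Lambda)v_j'=-[P,y]v_j+\lambda_j[\Lambda,y]v_j=\lambda_j^2A\Lambda v_j+g_j,
\]
where $A\in\Psi^0$ and $\|g_j\|_2\le C\|v_j\|_{-L-1}$. By Lemma \ref{lem:est} for $\widetilde P$,
\begin{equation}\label{rimpart}
N_h(v_j')\le C\big(h^{1/2}(\|v_j\|_{-L-1}^2+\|v_j'\|_{-3/4}^2)+|\lambda_j|\|v_j'\|_*+\lambda_j^2\big).
\end{equation}

Let $T_j=\|v_j'\|_*+\sum_i\|y_iv_j\|_{-L}$, which dominates $\|v_j\|_{-L}$. Suppose that $T_j/|\lambda_j|\to\infty$ along a subsequence. We may assume that $v_j/T_j\to v$ in $H^{-L-1}$ and $v_j'/T_j\to(1-y)v$ in $H^{-3/4}$. Then $Pv=0$, and $v\neq0$ by \eqref{neckpart} and \eqref{rimpart}. Also $(1-y)v\in H^{-1/3}$, by \eqref{rimpart} and \eqref{gain}. The functions $\widetilde P(1-y)v$ and $P_iy_iv$ are smooth. Hence $v$ is smooth, by Lemma \ref{lem:reg} and the hypoellipticity of $P_i$. But then $v\in\Ncal$, so $\la v_j,\Lambda v\ra=0$ for all $j$, which forces $v=0$. This proves \eqref{upper}.

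\medskip\noindent{\sl Step 4: the lower bound.}
Suppose that there is a rim, and fix $m$. Since $\kappa_2$ changes sign, there is a smooth rotation invariant function $\omega>0$ with $\int\omega\kappa_2\,d\tau=0$ over the meridian. Let $f$ be a primitive of $\omega\kappa_2$, vanishing at the poles if there are any. Then $f\p_\tau$ is a smooth vector field on $M$. Put $b=f\sigma/|\xi|$ and $B=\Op(b)$. On $\{\mu=0\}$ we have, by \eqref{prev},
\[
H_pb=0,\qquad H_{2|\xi|}b=2f'=4\omega p .
\]
So in mode $m$, the operator $i[P,B]$ acts with order $-2$, and $i[\Lambda,B]-2(\omega P+P\omega)$ acts with order $-1$. By \eqref{eig}, $\la i[P-\lambda_j\Lambda,B]v_j,v_j\ra=0$. For $m_j=m$ this yields
\[
4\lambda_j^2\Re\la\Lambda v_j,\omega v_j\ra\le C\big(\|v_j\|_{-1}^2+|\lambda_j|\|v_j\|_{-1/2}^2\big).
\]
Interpolation between \eqref{upper}, case (a), and $\|v_j\|_{1/2}=1$ gives $\|v_j\|_{-1/2}\le C|\lambda_j|^{4/5}$. The last term is thus $o(\lambda_j^2)$. By G\aa rding's inequality, the left side is at least $c\lambda_j^2$ for large $j$. Therefore $\|v_j\|_{-1}\ge c|\lambda_j|$.

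It follows that the closure of $\{v_j/\lambda_j:m_j=m\}$ in $H^{-1}$ is compact and does not contain $0$. The continuous function $v\mapsto\|Uv\|_{L^2(K)}$ has a positive minimum on this set. With \eqref{weyl}, this completes the proof of \eqref{twosided}. \qed

\subsection{Non-occurrence of CALR on tori}\label{subsec:torus}

Give $\Omega$ the permittivity $\varepsilon=-1+i\delta$, $0<\delta\le1$, and its exterior the permittivity $\varepsilon=1$. For a unit vector $a\in\R^3$ and a point $z\notin\overline\Omega$, let $V_\delta$ be the solution, decaying at infinity, of
\[
\nabla\cdot\varepsilon\nabla V_\delta=a\cdot\nabla\delta_z .
\]
The dissipated power is $E_\delta(z)=\delta\|\nabla V_\delta\|_{L^2(\Omega)}^2$. Following \cite{ACKLM}, CALR occurs if $E_\delta(z)\to\infty$ as $\delta\to0$ while $V_\delta$ stays bounded outside some ball. The source, normalized to unit power, then becomes invisible from afar. One speaks of \emph{weak CALR} if the first condition is replaced by $\limsup_{\delta\to0}E_\delta(z)=\infty$.

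In the plane, this cloaking is known for annuli \cite{MN,ACKLM} and ellipses \cite{AK}. The three-dimensional constructions in \cite{ACKLM2,N1} use inhomogeneous or anisotropic media.

By the jump relations, $\Lambda_\pm=\Lambda/2\pm P$ are the Dirichlet-to-Neumann maps $v\mapsto\mp\p_\nu Uv|_\pm$, where $+$ denotes the exterior. Let $F(x)=a\cdot\nabla_z\Gamma(x-z)$, $g=\Lambda[F|_M]$ and $v=V_\delta|_M$. Then $V_\delta=F+U[v-F|_M]$, and continuity of the flux reads $((-1+i\delta)\Lambda_-+\Lambda_+)v=g$. Equivalently,
\begin{equation}\label{reduced}
(2-i\delta)(P-\zeta\Lambda)v=g,\qquad\zeta=\frac{-i\delta}{4-2i\delta}.
\end{equation}
Note that $|\Re\zeta|\le|\Im\zeta|$. Moreover, for every distribution $w$,
\begin{equation}\label{power}
E_\delta(z)=\delta\la\Lambda_-v,v\ra=-\Im\la v,g\ra,\qquad|\la g,w\ra|=|a\cdot\nabla Uw(z)| .
\end{equation}

\begin{theorem}\label{thm:torus}
Let $M$ be a round torus of any aspect ratio. Then $\ker\Kcal^*=\{0\}$. For all $a$ and $z$, the potential $V_\delta$ converges locally uniformly off $M\cup\{z\}$, and $E_\delta(z)$ has a finite limit $E_0(z)$. In particular, neither CALR nor weak CALR occurs. For each $a$, we have $E_0(z)>0$ for almost every $z$.
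\end{theorem}

\begin{proof}
The torus is non-trapping by Step 2 above. Suppose we know that $\Ncal=\{0\}$. Then \eqref{reduced}, \eqref{power} and Proposition \ref{prop:limit} give $v\to\frac12R_-g$ and
\[
E_\delta(z)\to\frac\pi2\rho(g)\ge\frac\pi2|a\cdot\nabla Uw_0(z)|^2 .
\]
The harmonic function $a\cdot\nabla Uw_0$ is not identically zero in the exterior, because $Uw_0$ is nontrivial there and decays at infinity. So it only remains to show that $\Ncal=\{0\}$.

As in \cite{AJKKM}, we use toroidal coordinates $(\eta,\vartheta,\phi)$. After scaling, $M=\{\eta=\eta_0\}$ and $\p_\nu=-d\,\p_\eta$, where $d=\cosh\eta-\cos\vartheta$. Fix $m$. The exterior and interior harmonic extensions of $e_n=d^{1/2}e^{i(n\vartheta+m\phi)}$ are $e_nf_\pm(\eta)/f_\pm(\eta_0)$, where $f_\pm$ are the Legendre functions solving
\[
(\sinh\eta\,\p_\eta)^2f=Wf,\qquad W=(n^2-\tfrac14)\sinh^2\eta+m^2 .
\]
Here $f_+$ is smooth and $O(\eta^{|m|})$ at $\eta=0$, while $f_-$ and $f_-'$ are $O(e^{-(|n|+1/2)\eta})$ at infinity. Neither vanishes at $\eta_0$, by uniqueness for the Dirichlet problem. Since $2P=\Lambda_+-\Lambda_-$,
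\begin{equation}\label{tor}
2Pe_n=(\sinh\eta_0-\beta_nd)\,e_n,\qquad\beta_n=-\Big(\frac{f_+'}{f_+}+\frac{f_-'}{f_-}\Big)(\eta_0).
\end{equation}

We claim that $\beta_n\neq0$ for $n\ne0$. The function $(\sinh\eta\,f')^2-Wf^2$ has derivative $-W'f^2$, so it is strictly decreasing. It vanishes at $0$ for $f_+$, and at infinity for $f_-$. Hence $|f_+'/f_+|<\sqrt W/\sinh\eta<|f_-'/f_-|$, which proves the claim.

By Lemma \ref{lem:reg}, an element of $\Ncal$ of mode $m$ has the form $\sum c_ne_n$ with rapidly decreasing coefficients. By \eqref{tor}, the numbers $\gamma_n=\beta_nc_n$ satisfy
\begin{equation}\label{recur}
\gamma_{n+1}+\gamma_{n-1}=2\gamma_n\cosh\eta_0-2c_n\sinh\eta_0 .
\end{equation}
Let $\vartheta=\vartheta_*$ be a rim, so that $|\cos\vartheta_*|<1$. The symbol $p(x,\pm d\vartheta)$ vanishes on the rim, and hence $Pe_n=O(1/|n|)$ there. By \eqref{tor}, $\sinh\eta_0/\beta_n=\cosh\eta_0-\cos\vartheta_*+O(1/|n|)$. Thus \eqref{recur} becomes
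\[
\gamma_{n+1}+\gamma_{n-1}=\big(2\cos\vartheta_*+O(1/|n|)\big)\gamma_n .
\]
In a suitable fixed basis, the transfer matrices differ from a rotation by $O(1/|n|)$. A solution which is not eventually zero therefore decays at most polynomially. So $c_n=0$ for large $|n|$. Using \eqref{recur} and $\beta_n\ne0$, we descend from both ends to get $c_n=0$ for $n\neq0$, and $\gamma_0=0$. The equation for $n=0$ then gives $c_0=0$.
\end{proof}

\section{Domains with a neck}\label{sec:neck}

The boundary of $\Omega_t$ is given by $r^2=G$, where $G=(1-x_3^2)(1+tx_3^2)$. Its curvature $\kappa_2=(G+G'^2/4)^{-1/2}$ is positive, also at the poles. We identify it with the unit sphere by keeping $x_3$ and $\phi$ fixed. For $\xi=\xi_3\,dx_3+\mu\,d\phi$, the symbol $p_t$ is a positive multiple of $\xi_3^2-(r''/r)\mu^2$. With $y=x_3^2$, one computes
\[
\frac{r''}{r}=\frac{Q}{G^2},\qquad Q=t-1-6ty-3t(t-1)y^2+2t^2y^3,\qquad\p_yQ=-6tG .
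\]
At $y=1$ we have $Q=-(1+t)^2$. So $\Omega_t$ is strictly convex for $t<1$, and is nondegenerate with one neck for $t>1$.

Let $1<t\le2$. Since $G\ge1$ for $y\le(t-1)/t$, the set $\{Q\ge0\}$ is contained in $\{y\le(t-1)/(6t)\}$. On this set $y\le1/12$, $Q\le1$ and $G\ge1$. Hence
\[
G^2\,\p_t(r''/r)=\p_tQ-\frac{2Qy(1-y)}{G}\ge\frac7{16}-\frac16>0 .
\]
Thus $\p_tp_t<0$ on $\{p_t=0\}$, and Lemma \ref{lem:cross} applies on compact subintervals of $(1,2)$. By complex conjugation, $d_{-m}=d_m$. We record two further facts.

\begin{itemize}
\item[(A)] \emph{Each $d_m$ has finitely many zeros in $[0,2]$.} The transported kernels of $S$ and $\Kcal^*$ extend to complex $t$ near $[0,2]$, and define holomorphic families in $\Psi^{-1}$. So $P_t^{(m)}$ is an analytic family of Fredholm operators. It is invertible at $t=0$, where $P=1/2$.
\item[(B)] \emph{Given an open interval in $(1,2)$, an eigenvalue of $P_t^{(m)}$ crosses zero in it for every large $m$.} For a fixed function $f(x_3)$ supported away from the poles, $P_t(fe^{im\phi})=\frac12\kappa_1fe^{im\phi}+O(1/m)$. Concentrating $f$ near a zero of $\kappa_1$ shows that $d_m(t)\to0$ at the midpoint of the interval. Now use the lower bound on the speed in Lemma \ref{lem:cross}.
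\end{itemize}

The next lemma shows that the corresponding potentials are at most exponentially small in $m$. Fix $r_0$ such that all $\overline{\Omega_t}$ lie in $\{|x|<r_0/2\}$. In mode $m$, only spherical harmonics of degree at least $|m|$ occur. Hence
\begin{equation}\label{far}
|Uw(x)|\le C(r_0/|x|)^{|m|}\|w\|_0\qquad(|x|\ge r_0).
\end{equation}

\begin{lemma}\label{lem:lower}
Let $K$ lie outside $\overline{\Omega_t}$, and let $C_0,\epsilon>0$. There is $C_1$, locally uniform in $t$, with the following property. Suppose that $m$ is large, $w$ is smooth of mode $m$, $\|w\|_0=1$ and $\|w\|_{1/2}^2\le C_0m$. Then, for every unit vector $a$, each of $|Uw|$ and $|a\cdot\nabla Uw|$ is at least $e^{-C_1m}$ on $K$ outside a set of measure $\epsilon$.
\end{lemma}

\begin{proof}
We use a frequency function of Almgren's type. Put $u=Uw$, and let $M^l$ be the outer parallel surface at distance $l\le l_0$, with $l_0$ small. Let $H(l)=\int_{M^l}|u|^2$, and let $I(l)$ be the Dirichlet integral of $u$ outside $M^l$. The identities of Green and Rellich give
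\[
H'=-2I+O(H),\qquad I'=-2\int_{M^l}|\p_\nu u|^2+O(I),\qquad I^2\le H\int_{M^l}|\p_\nu u|^2 .
\]
Hence $(\log(I/H))'\le C$. So $I/H\le Cm$ on $[0,l_0]$, and $H(l_0)\ge e^{-Cm}$.

We now use propagation of smallness \cite{V}, in the following form. Let $O$ be a connected open set, $K'\subset O$ compact, and $\epsilon>0$. Then there are $C,\gamma>0$ such that $\sup_{K'}|f|\le C\sup_Z|f|^\gamma$ for every harmonic $f$ on $O$ with $|f|\le1$ and every $Z\subset K'$ with $|Z|\ge\epsilon$.

By \eqref{ext}, $u$ and $\nabla u$ are uniformly bounded on compact subsets of the exterior. Taking $K'\supset K\cup M^{l_0}$ proves the assertion for $u$. In particular, $|u(x)|\ge e^{-Cm}$ at some point $x$ with $|x-r_0a|\le r_0/4$. By \eqref{far}, $|u(x+Ta)|\le\frac12e^{-Cm}$ for a large fixed $T$. So $|a\cdot\nabla u|\ge e^{-C'm}$ somewhere on the segment between these two points. A second application of propagation of smallness finishes the proof.
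\end{proof}

\subsection{Proof of Theorem \ref{thm:neck}}

Part (i) follows from \eqref{dioph} and Step 1 of the proof of Theorem \ref{thm:rev}.

For (ii), choose $0<\alpha_m\le m^{-5}$ so that $\epsilon_j\le e^{-m^2}$ for all $j\ge1/\alpha_m$. By (B) and Baire's theorem, there is a residual set of $t$ for which $P_t^{(m)}$ has an eigenvalue $\omega\in(-\alpha_m,0)$ for infinitely many $m$. Fix such a $t$, a large such $m$, and a unit eigenvector $w$. Its coefficients $c_j=\la w,\Lambda v_j\ra$ satisfy
\[
\sum_j\lambda_j|c_j|^2=\omega,\qquad\sum_j\lambda_j^2|c_j|^2=\|Pw\|_{-1/2}^2\le C\omega^2 .
\]
By Lemma \ref{lem:cross}, at most $Cm^2$ of the $\lambda_j$ in mode $m$ are negative. One of these therefore has $|\lambda_j||c_j|^2\ge|\omega|/(Cm^2)$, and so $|\lambda_j|\le Cm^2\alpha_m$. By \eqref{weyl}, its index satisfies $j\ge1/\alpha_m$.

Since $\lambda_j<0$, we have $\Re\la Pv_j,\Lambda v_j\ra<0$. The operator $\Lambda^{1/2}P\Lambda^{1/2}-\frac12(P\Lambda+\Lambda P)$ has order $-1$. So \eqref{coercive}, applied to $\Lambda^{1/2}v_j$, gives
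\[
1=\|v_j\|_{1/2}^2\le Cm^2\|v_j\|_{-1/2}^2\le Cm\|v_j\|_0^2 .
\]
Lemma \ref{lem:lower}, applied to $v_j/\|v_j\|_0$, now shows that $\|u_j\|_{L^2(K)}\ge e^{-Cm}$. As $\epsilon_j\le e^{-m^2}$, the assertion follows. \qed

\subsection{Occurrence of weak CALR}

We keep the notation of subsection \ref{subsec:torus}.

\begin{theorem}\label{thm:cloak}
Given $L,\epsilon>0$, there is a dense set of $t\in(1,2)$ for which $\Omega_t$ has the following properties, with some $L'>L$ and for every unit vector $a$.
\begin{itemize}
\item[(i)] For every $z\notin\overline{\Omega_t}$ with $|z|<L$, the potential $V_\delta$ is bounded on $\{|x|\ge L'\}$, uniformly for $0<\delta\le1$.
\item[(ii)] For all such $z$ outside a set of measure at most $\epsilon$, we have $\limsup_{\delta\to0}E_\delta(z)=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $J_0\subset(1,2)$ be a closed interval. After shrinking it, we can choose $K$ outside all $\overline{\Omega_t}$, $t\in J_0$, so that $\{|z|<L\}\setminus(\Omega_t\cup K)$ has measure less than $\epsilon/2$. If $w$ is a unit eigenvector of $P_t^{(m)}$ with a small eigenvalue, then $w$ is smooth and $\|w\|_{1/2}^2\le\|w\|_1\le C_0m$, by \eqref{ell}. Let $C_1$ be given by Lemma \ref{lem:lower} for $K$, $C_0$ and $\epsilon/2$, and put $A=2C_1+1$. We claim that there is $t\in J_0$ such that
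\begin{equation}\label{tuned}
d_m(t)\ge ce^{-3A|m|}\ \text{ for all }m,\qquad d_m(t)<e^{-Am}\ \text{ for infinitely many }m>0 .
\end{equation}

Put $Z_m=\{t\in J_0:d_m(t)<e^{-3Am}\}$. For large $m$ this is a finite union of relatively open intervals, of total length at most $Cm^2e^{-3Am}$. So the compact set $Y=J_0\setminus\bigcup_{m\ge m_1}Z_m$ has positive measure if $m_1$ is large. Let $Y'$ be the support of Lebesgue measure on $Y$; it is a non-empty perfect set. We show that for large $n$ the open set
\[
O_n=\{t:d_m(t)<e^{-Am}\text{ for some }m\ge n\}
\]
is dense in $Y'$.

Let $J\subset J_0$ be an open interval with $|J\cap Y|>0$. Passing to a subinterval with the same property, we may assume that $J$ misses $Z_m$ for $m_1\le m<n$. By (B), there is a least $m\ge n$ such that $Z_m$ meets $J$. Choose an interval $J'\subset J$ of length $\min(|J|,e^{-2Am})$ which meets $Z_m$. Then $|J'\cap Y|>0$: either $|J'|=|J|$, or $|J'|$ exceeds $\sum_{l\ge m}|Z_l|$. The functions $d_m$ are uniformly Lipschitz, so $d_m\le Ce^{-2Am}<e^{-Am}$ on $J'$. Thus $O_n$ is dense in $Y'$.

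By Baire's theorem, $Y'\cap\bigcap_nO_n$ is uncountable. By (A), it contains a point at which no $d_m$ vanishes. This point satisfies \eqref{tuned}. Fix it, and let $v^{(m)}$ and $g^{(m)}$ be the components of mode $m$ in \eqref{reduced}.

We have $|\lambda|\le C|\lambda-\zeta|$ for all real $\lambda$. Expanding in the basis $v_j$, and then using \eqref{inverse} and \eqref{tuned}, we get
\[
\|v^{(m)}\|_{1/2}\le C\|(P^{(m)})^{-1}g^{(m)}\|_{1/2}\le C\la m\ra e^{3A|m|},
\]
uniformly in $\delta$. By \eqref{far}, the series $\sum_mUv^{(m)}$ is uniformly bounded for $|x|\ge r_0e^{3A+1}$. This proves (i).

For (ii), let $m$ be large with $d_m<e^{-Am}$. Let $w$ be a unit eigenvector of $P^{(m)}$ with eigenvalue $\pm d_m$, and take $\delta=d_m$. Testing \eqref{reduced} against $w$ gives
\[
|a\cdot\nabla Uw(z)|\le C\|v^{(m)}\|_{1/2}\|(P-\bar\zeta\Lambda)w\|_{-1/2}\le Cm^{1/2}d_m\|v^{(m)}\|_{1/2}.
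\]
Since $v^{(m)}$ has mean zero, $E_\delta(z)\ge c\delta\|v^{(m)}\|_{1/2}^2$. By Lemma \ref{lem:lower},
\[
E_{d_m}(z)\ge\frac{c\,|a\cdot\nabla Uw(z)|^2}{m\,d_m}\ge\frac{c\,e^m}{m}
\]
for $z\in K$ outside a set of measure $\epsilon/2$, which depends on $m$. By Fatou's lemma, the points lying in all but finitely many of these sets have measure at most $\epsilon/2$. This proves (ii).
\end{proof}

\section*{Discussion}

The decay of plasmons is determined by what happens to the frequency along asymptotic curves. At a rim the frequency escapes to infinity. This couples a smooth source to plasmons of high index, producing the rate $j^{-1/2}$ and, on a torus, a positive limiting power. In a neck the frequency stays bounded, and eigenvalues pass through zero as the shape varies. How closely they approach zero decides between rapid decay, arbitrarily slow decay and weak cloaking.

Two questions are not settled here. Theorem \ref{thm:cloak} gives blow-up only along a sequence of losses, and we do not know whether a real-analytic solid can cloak in the full limit $\delta\to0$. Also, the slow plasmons constructed here form subsequences, so our results do not decide whether the almost sure rate $o(j^{-1/2})$ of \cite{AKMN} is optimal among all smooth surfaces.

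\end{document}
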